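\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Nilpotency class of unipotent radicals]{On the nilpotency class of unipotent radicals of standard pseudo-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

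\begin{abstract}
We give a short proof of the formula of Bate, Martin, R\"ohrle and Stewart for the nilpotency class of the geometric unipotent radical of a standard pseudo-reductive group. Both bounds follow by induction from three commutator relations for root elements. The original statement needs a correction: apart from some trivial cases, it fails for certain groups built from $\SL_2$ in characteristic $2$. Our argument shows exactly when it holds, and gives the class for every standard group, including those previously left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, with separable and algebraic closures $k_s\subseteq\bar k$. A smooth connected affine $k$-group $G$ is \emph{pseudo-reductive} if it has no non-trivial smooth connected unipotent normal $k$-subgroup. Its geometric unipotent radical $\RR_u(G_{\bar k})$ can nevertheless be large. Conrad, Gabber and Prasad \cite[Thm.~5.1.1]{CGP15} showed that, with exceptions only for $p\leq 3$, such a group is \emph{standard}, that is, of the form
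\[G=(\R_{k'/k}(G')\rtimes C)/\R_{k'/k}(T').\]
Here $\R_{k'/k}$ is Weil restriction from a non-zero finite reduced $k$-algebra $k'$, the $k'$-group $G'$ has connected reductive fibres, and $T'$ is a maximal torus of $G'$. The group $C$ is commutative and pseudo-reductive, and comes with homomorphisms
\[\R_{k'/k}(T')\stackrel{\phi}{\longrightarrow}C\stackrel{\psi}{\longrightarrow}\R_{k'/k}(T'/Z_{G'})\]
whose composite is the natural map. It acts on $\R_{k'/k}(G')$ through $\psi$, and the quotient is by the central subgroup of pairs $(t^{-1},\phi(t))$.

Bate, Martin, R\"ohrle and Stewart \cite{BMRS19} express the nilpotency class of $\RR_u(G_{\bar k})$ in the following terms. Write $k'\otimes_k k_s=\prod_i k_i$ as a product of fields, and let $G_i'\supseteq T_i'$ be the fibres of $G'\supseteq T'$ over $k_i$. The ring $A_i=k_i\otimes_{k_s}\bar k$ is local, with residue field $\bar k$ and nilpotent maximal ideal $\m_i$. Let ${}^2\m_i$ be the ideal generated by the squares of the elements of $\m_i$. A fibre is \emph{unusual} if $p=2$ and it is the direct product of a torus and one or more copies of $\SL_2$. We call it \emph{ordinary} if it is neither commutative nor unusual. Put $N=\max_i\ell_i$, where\footnote{In \cite{BMRS19} the ring $k_i\otimes_{k_s}k_i$ is used in place of $A_i$. The ideals concerned are compatible with the extension of scalars from $k_i$ to $\bar k$, so the integers $\ell_i$ are the same.}
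\[\ell_i=\begin{cases}
1&\text{if $G_i'$ is commutative},\\
\min\{n\geq 0\mid \m_i^{n+1}=0\}&\text{if $G_i'$ is ordinary},\\
\min\{n\geq 1\mid ({}^2\m_i)^{n-1}\m_i^2=0\}&\text{if $G_i'$ is unusual}.
\end{cases}\]
Then \cite[Thm.~1.1]{BMRS19} asserts that the class is $N$ if $G$ is non-commutative and
\begin{equation}\label{hyp}\tag{$*$}
\text{$\phi$ is injective on $\R_{k_i/k_s}(T_i')$ for each unusual fibre $G_i'$.}
\end{equation}

As it stands this assertion is false: Example~\ref{ex:counter} satisfies \eqref{hyp}, and can have $N=2$ and class $3$. The action of $C$ on the unusual fibres must be taken into account, and we do this with one ideal for each root.

Let $\Phi$ be the disjoint union of the root systems of the pairs $(G_i',T_i')$. If $\alpha$ is a root of $G_i'$, write $\m_\alpha=\m_i$. For $c\in C(\bar k)$, let $\alpha(c)\in A_i^\times$ be the value of $\alpha$ on the component of $\psi(c)$ in $(T_i'/Z_{G_i'})(A_i)$. Let $C_u$ be the group of unipotent elements of $C(\bar k)$, and define
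\[I_\alpha=\text{the ideal of $A_i$ generated by }\{\alpha(c)-1\mid c\in C_u\}.\]
The corrected form of \cite[Thm.~1.1]{BMRS19} is as follows.

\begin{theorem}\label{main}
Let $G$ be the standard pseudo-reductive group attached to $(G',k'/k,T',C)$. Assume \eqref{hyp}, and set aside the trivial cases where $G$ is reductive or $N=0$. Then the nilpotency class of $\RR_u(G_{\bar k})$ is the least $r\geq N$ such that
\[I_\alpha^{r-1}\m_\alpha^2=0\quad\text{for all roots $\alpha$ of unusual fibres.}\]
In particular, the class is $N$ if no fibre is unusual, hence whenever $p\neq2$. It is also $N$ if $I_\alpha={}^2\m_\alpha$ for all roots $\alpha$ of unusual fibres. This last condition holds if $\phi$ is surjective, as it is for $G=\R_{k'/k}(G')$ with $C=\R_{k'/k}(T')$.
\end{theorem}

We read this off from a criterion that needs no hypothesis on $\phi$.

\begin{theorem}\label{criterion}
Let $G$ be the standard pseudo-reductive group attached to $(G',k'/k,T',C)$, and let $r\geq 1$. Then $\RR_u(G_{\bar k})$ has nilpotency class at most $r$ if and only if
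\begin{equation}\label{P}\tag{$P_r$}
I_\alpha^{r}\m_\alpha=0\quad\text{and}\quad\alpha^\vee(1+I_\alpha^{r-1}\m_\alpha^2)\subseteq\ker\phi\qquad\text{for all }\alpha\in\Phi.
\end{equation}
\end{theorem}

\begin{remarks}
(i) The two trivial cases arise only when $k_i=k_s$ for every non-commutative fibre. If $G$ is reductive then the class is $0$, although $N$ may be $1$ (take $p=2$, $k'=k$ and $G=G'=\SL_2$). If $N=0$ then every $\m_i$ vanishes, so by Theorem~\ref{criterion} the class is $1$ unless $G$ is reductive. Together with Theorem~\ref{main}, this proves the assertion of \cite[Thm.~1.1]{BMRS19} for every $4$-tuple for which it is true, and gives the correct value for all the others.

(ii) Theorem~\ref{criterion} also covers the groups excluded in \cite[Rem.~1.2(i)]{BMRS19}, and decides the alternative left open in \cite[Rem.~3.8]{BMRS19}; see Example~\ref{ex:quot}.
\end{remarks}

The only earlier argument we know of is that of \cite{BMRS19}; the subsequent paper \cite{BGS21} concerns the exponent of the radical. That argument first treats Weil restrictions, using Oesterl\'e's filtration, subgroups isomorphic to $\GL_2$ or $\PGL_2$, and a separate analysis of $\SL_2$ in characteristic $2$. It then reaches standard groups by comparing radicals under isogenies and by enlarging $G'$ and $C$ so that the centre of $G'$ becomes smooth. We need none of these reductions. We write down generators for the radical of $G_{\bar k}$ itself and take their commutators, for all fibres and all $C$ at once.

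Two ideas are taken from \cite{BMRS19}. The lower bound commutes a root element repeatedly with elements of a Cartan subgroup, and then once with an opposite root element, as in the matrix calculations of \cite[\S\S3.2--3.3]{BMRS19}. The upper bound follows the pattern of the proof of \cite[Lem.~3.7]{BMRS19} for $\SL_2$, with $I_\alpha$ in place of ${}^2\m_i$. Calculating in congruence subgroups by means of root elements is itself a classical method; see \cite[\S2]{APRV26} for a recent instance, concerning $\SL_2$ over a local ring. The new points here are the ideals $I_\alpha$ and the observation that they let one carry out the whole calculation in $G$.

\section{Notation and Preliminaries}

Put $U=\RR_u(G_{\bar k})(\bar k)$. As $\RR_u(G_{\bar k})$ is smooth, its nilpotency class is that of the abstract group $U$. We write $[g,h]=ghg^{-1}h^{-1}$, $\D_0(U)=U$ and $\D_{j+1}(U)=[U,\D_j(U)]$, so that the class $\cl(U)$ is the least $r$ with $\D_r(U)=1$. The zeroth power of an ideal is the whole ring.

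Let $A=k'\otimes_k\bar k=\prod_iA_i$. Then $G'(A)=\prod_iG_i'(A_i)$ and
\[G(\bar k)=\bigl(G'(A)\rtimes C(\bar k)\bigr)\big/\{(t^{-1},\phi(t))\mid t\in T'(A)\}.\]
Thus $C(\bar k)$ is a subgroup of $G(\bar k)$, each $t\in T'(A)$ has image $\phi(t)$, and the kernel of $G'(A)\to G(\bar k)$ lies in $T'(A)$.

Each $T_i'$ is split, because $k_i$ is separably closed. From the theory of split reductive groups we use the root homomorphisms and their commutator relations, the open cell, and the fact that the root datum determines the group; see \cite[II.1]{Jan03}. Choose the root homomorphisms so that those for $\alpha$ and $-\alpha$, and the coroot $\alpha^\vee$, come from the matrices
$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$ and $\diag(v,v^{-1})$
under a homomorphism $\SL_2\to G_i'$. Taking $A_i$-points and mapping to $G(\bar k)$ gives homomorphisms
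\[x_\alpha\colon A_i\to G(\bar k),\qquad h_\alpha=\phi\circ\alpha^\vee\colon A_i^\times\to C(\bar k).\]
Each $x_\alpha$ is injective, since root groups meet $T_i'$ trivially. Elements of $1+\m_\alpha$ have $p$-power order, so $h_\alpha(1+\m_\alpha)\subseteq C_u$.

For roots $\alpha$ and $\beta\neq\pm\alpha$ of $G_i'$, and for $a,b\in\m_i$ and $c\in C(\bar k)$, we have
\begin{align}
[c,x_\alpha(b)]&=x_\alpha\bigl((\alpha(c)-1)b\bigr),\label{R1}\\
[x_\beta(a),x_\alpha(b)]&=\prod_{m,n\geq1}x_{m\beta+n\alpha}(e_{mn}a^mb^n),\label{R2}\\
[x_{-\alpha}(a),x_\alpha(b)]&=x_{-\alpha}\Bigl(\frac{-a^2b}{1-ab}\Bigr)\,h_\alpha(1-ab)\,x_\alpha\Bigl(\frac{ab^2}{1-ab}\Bigr).\label{R3}
\end{align}
Relation \eqref{R1} holds because $C$ acts through $\psi$. Relation \eqref{R2} is Chevalley's formula, in which $m\beta+n\alpha$ runs over roots and the $e_{mn}$ are constants. Relation \eqref{R3} comes from $\SL_2$, where both sides equal
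$\left(\begin{smallmatrix}1-ab&ab^2\\-a^2b&1+ab+a^2b^2\end{smallmatrix}\right)$.

\begin{lemma}\label{gens}
The group $U$ is generated by $C_u$ and the $x_\alpha(\m_\alpha)$ for $\alpha\in\Phi$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of the reduction map $G'(A)\to\prod_iG_i'(\bar k)$. By \cite[Prop.~A.5.11]{CGP15}, this map is a surjection of algebraic groups over $\bar k$, and $K$ is connected and unipotent. A torus over $\bar k$ has no non-trivial unipotent points, so $\psi(C_u)$ reduces to $1$ and $C_u$ acts trivially on $G'(A)/K$. Hence $K\rtimes C_u$ is normal in $G'(A)\rtimes C(\bar k)$. It is connected and unipotent, and the quotient is an extension of a torus by a reductive group, so it is the unipotent radical. Surjections carry unipotent radicals onto unipotent radicals \cite[14.11]{Bor91}. Therefore $U$ is generated by $C_u$ and the image of $K$, and it contains each $x_\alpha(\m_\alpha)$.

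An element $g\in K\cap G_i'(A_i)$ sends the only point of $\Spec A_i$ to the identity, so it is an $A_i$-point of the open cell. Thus $g$ is a product of negative root elements, an element $t\in T_i'(A_i)$, and positive root elements. Such expressions are unique over $\bar k$, so every factor reduces to $1$. Hence the root elements have parameters in $\m_i$, and $t\in K$ is unipotent, so that $\phi(t)\in C_u$.
\end{proof}

\begin{lemma}\label{ideals}
(i) For each $\alpha\in\Phi$ we have $I_{-\alpha}=I_\alpha\subseteq\m_\alpha$. If $j\geq1$ and $b\in\m_\alpha^j$, then $2b$ and $b^2$ lie in $I_\alpha^j$.

(ii) Every ordinary fibre has a root $\alpha$ with $I_\alpha=\m_\alpha$.
\end{lemma}

\begin{proof}
(i). For $c\in C_u$, the unit $\alpha(c)=(-\alpha)(c^{-1})$ has $p$-power order, so it reduces to $1$ in $\bar k$. This gives the first statement. If $\lambda$ is a cocharacter of the relevant torus $T_i'$ and $a\in\m_\alpha$, then $\phi(\lambda(1+a))\in C_u$, so
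\[(1+a)^{\la\alpha,\lambda\ra}-1\in I_\alpha.\]
When $p\nmid\la\alpha,\lambda\ra$ this element is a unit multiple of $a$, and so $I_\alpha=\m_\alpha$. Now take $\lambda=\alpha^\vee$. For odd $p$ we get $I_\alpha=\m_\alpha$, and there is nothing more to prove. For $p=2$ we get $a^2\in I_\alpha$ for all $a\in\m_\alpha$. This suffices, since $2b=0$ and squaring is a ring homomorphism.

(ii). Suppose that a non-commutative fibre $G_i'$ has no such root. By the proof of (i), all its roots lie in $pX$, where $X$ is the character group of $T_i'$. Then $\la\alpha,\alpha^\vee\ra=2$ forces $p=2$. For roots $\beta\neq\pm\alpha$, the integer $\la\alpha,\beta^\vee\ra\la\beta,\alpha^\vee\ra\in\{0,1,2,3\}$ is divisible by $4$, so $\alpha$ and $\beta$ are orthogonal. Hence the positive roots $\alpha_1,\dots,\alpha_s$ satisfy $\la\alpha_j/2,\alpha_l^\vee\ra=\delta_{jl}$, and
\[X=\Z\tfrac{\alpha_1}{2}\oplus\dots\oplus\Z\tfrac{\alpha_s}{2}\oplus X_0,\]
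where $X_0$ is the annihilator of the coroots. This is the root datum of the product of $\SL_2^s$ and a torus, so $G_i'$ is unusual.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{criterion}}

Fix $r\geq1$. By Lemma~\ref{ideals}, the part of \eqref{P} concerning the roots of an ordinary fibre $G_i'$ is equivalent to $\m_i^{r+1}=0$.

\subsection{Upper bound}

\begin{prop}\label{upper}
If \eqref{P} holds then $\cl(U)\leq r$.
\end{prop}

\begin{proof}
Put $J_\alpha=\m_\alpha$ for roots of ordinary fibres and $J_\alpha=I_\alpha$ for roots of unusual fibres. Define subsets of $U$ by
\[S_0=C_u\cup\bigcup_{\alpha\in\Phi}x_\alpha(\m_\alpha),\qquad
S_j=\bigcup_{\alpha\in\Phi}\Bigl(x_\alpha(J_\alpha^j\m_\alpha)\cup h_\alpha(1+J_\alpha^{j-1}\m_\alpha^2)\Bigr)\quad(j\geq1).\]
Then $S_0$ generates $U$ by Lemma~\ref{gens}, and $S_r\subseteq\{1\}$ by \eqref{P}. We claim that
\[[g,s]\in\la S_{j+1}\ra\qquad\text{for all $j\geq0$, $g\in S_0$ and $s\in S_j$.}\]
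Granting this, descending induction on $j\leq r$ shows that $S_j$ lies in the $(r-j)$th term of the upper central series of $U$, because an element commuting with a generating set is central. The case $j=0$ is the proposition.

If $g\in C_u$, the claim follows from \eqref{R1} and the commutativity of $C$. By symmetry it also holds if $j=0$ and $s\in C_u$. So let $g=x_\beta(a)$ with $a\in\m_\beta$, and let $s$ be one of the elements $x_\alpha(b)$ or $h_\alpha(1+b)$ listed in $S_j$. Write $J=J_\alpha$ and $\m=\m_\alpha$. For either form of $s$ we have $b\in\m^{j+1}$.

Suppose that $\beta\neq\pm\alpha$. Unless $\alpha$ and $\beta$ belong to the same ordinary fibre, $g$ and $s$ come from different direct factors of $G'(A)$, and so commute. If they do belong to the same ordinary fibre, then \eqref{R1} or \eqref{R2} writes $[g,s]$ as a product of root elements of that fibre whose parameters are multiples of $ab\in\m^{j+2}$. These elements lie in $S_{j+1}$.

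Suppose that $\beta=\pm\alpha$. Lemma~\ref{ideals}(i) gives $a^2\in J$ and $2b,b^2\in J^{j+1}$. If $s=h_\alpha(1+b)$, then $[s,g]=x_\beta(((1+b)^{\pm2}-1)a)$ by \eqref{R1}, and the parameter is a multiple of $(2b+b^2)a\in J^{j+1}\m$. If $s=x_\alpha(b)$ with $b\in J^j\m$, then $[g,s]$ is trivial or is given by \eqref{R3}. All three factors in \eqref{R3} lie in $S_{j+1}$, since $a^2b,ab^2\in J^{j+1}\m$ and $ab\in J^j\m^2$.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{lower}
If $\cl(U)\leq r$ then \eqref{P} holds.
\end{prop}

\begin{proof}
Fix $\alpha\in\Phi$ and write $I=I_\alpha$ and $\m=\m_\alpha$. The ideal $I^{j+1}\m$ is additively generated by the elements $(\alpha(c)-1)b$ with $c\in C_u$ and $b\in I^j\m$. So \eqref{R1} and induction give
\[x_\alpha(I^j\m)\subseteq\D_j(U)\qquad\text{for all }j\geq0.\]
As $x_\alpha$ is injective and $\D_r(U)=1$, we obtain $I^r\m=0$.

Now let $a\in\m$ and $b\in I^{r-1}\m$. By Lemma~\ref{ideals}(i), both $a^2b$ and $ab^2$ lie in $I^r\m=0$. Hence \eqref{R3} reads
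\[h_\alpha(1-ab)=[x_{-\alpha}(a),x_\alpha(b)]\in\D_r(U)=1.\]
These units $1-ab$ generate $1+I^{r-1}\m^2$: dividing $1-\sum_{l=1}^na_lb_l$ by $1-a_1b_1$ leaves an expression of the same form with $n-1$ terms. So $h_\alpha$ is trivial on $1+I^{r-1}\m^2$.
\end{proof}

Propositions~\ref{upper} and~\ref{lower} together prove Theorem~\ref{criterion}.

\begin{proof}[Proof of Theorem~\ref{main}]
As $U\neq1$, its class is the least $r\geq1$ satisfying \eqref{P}. We read this condition one fibre at a time. For a commutative or ordinary fibre it is equivalent to $r\geq\ell_i$. For a root $\alpha$ of an unusual fibre, $\alpha^\vee$ is injective, and hence so is $h_\alpha$ by \eqref{hyp}. The second half of \eqref{P} therefore says that $I_\alpha^{r-1}\m_\alpha^2=0$. Since ${}^2\m_\alpha\subseteq I_\alpha\subseteq\m_\alpha$, this equation implies the first half of \eqref{P} and also that $r\geq\ell_i$. This proves the formula for the class. When $I_\alpha={}^2\m_\alpha$ the equation is equivalent to $r\geq\ell_i$, so the class is $N$ in the cases stated.

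Finally, suppose that $\phi$ is surjective, and let $\alpha$ be a root of an unusual fibre $G_i'$. Then $\alpha$ is twice a character of $T_i'$, so for each $c\in C_u$ we have $\alpha(c)=v^2$ with $v\in A_i^\times$. Thus $\alpha(c)-1=(v-1)^2$, and $v-1$ lies in $\m_\alpha$ because its square does. Hence $I_\alpha={}^2\m_\alpha$.
\end{proof}

\subsection{\texorpdfstring{$\SL_2$}{SL2} in characteristic 2}

In both examples below, $p=2$, the field extension $k'/k$ is non-trivial and purely inseparable, and $G'=\SL_2$ with diagonal torus $T'$ and positive root $\alpha$. There is just one fibre, so we drop the subscript from $\m$.

\begin{example}\label{ex:counter}
Let $k'=k(t)$ have degree $q\geq4$; for instance, $k'=\mathbb F_2(t)$ and $k=\mathbb F_2(t^4)$. Then $A=\bar k[\varepsilon]/(\varepsilon^q)$, with $\m=(\varepsilon)$ and ${}^2\m=(\varepsilon^2)$, so $N=q/2$. Let $D$ be the diagonal torus of $\GL_2$ over $k'$. Take $C=\R_{k'/k}(D)$, with $\phi$ and $\psi$ induced by
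\[T'\hookrightarrow D\to D/Z_{\GL_2}=T'/Z_{G'}.\]
Then $\phi$ is injective, so all the hypotheses of \cite[Thm.~1.1]{BMRS19} hold. But $c=\diag(1+\varepsilon,1)\in C_u$ has $\alpha(c)=1+\varepsilon$. So $I_\alpha=\m$, and the class is $q-1>N$.

This can be confirmed without our theorems. For every $k'$-algebra $B$, multiplication $\SL_2(B)\rtimes D(B)\to\GL_2(B)$ is surjective with kernel $T'(B)$. Hence $G\cong\R_{k'/k}(\GL_2)$, for which \cite[Lem.~3.3]{BMRS19} itself gives the class $q-1$. The step that fails in the proof of \cite[Thm.~1.1]{BMRS19} is the identification of $\R_{k'/k}(G')\rtimes C$ with a direct product when $G'$ is unusual. That requires $C$ to act by inner automorphisms of $\R_{k'/k}(G')$, which does not follow from \eqref{hyp}.
\end{example}

\begin{example}\label{ex:quot}
Suppose that $\psi$ is injective, as in \cite[Rem.~1.2(i)]{BMRS19}. Then $h_\alpha(1+b)=1$ if and only if $b^2=0$. For $b\in I_\alpha^{r-1}\m^2$ we have $b^2\in I_\alpha^{r+1}\subseteq I_\alpha^r\m$, so the first half of \eqref{P} implies the second. The class is therefore the least $r$ with $I_\alpha^r\m=0$.

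For $G=\R_{k'/k}(\SL_2)/\R_{k'/k}(\mu_2)$ the map $\phi$ is also surjective, so the class is the least $r$ with $({}^2\m)^r\m=0$. In \cite[Rem.~3.8]{BMRS19} this class was shown to be $N$ or $N-1$. Both values occur. If $k'=k(t)$ has degree $q$, the class is $q/2=N$. If $k'=k(s,t)$ has degree $4$ and $s^2,t^2\in k$, then ${}^2\m=0\neq\m^2$, so the class is $1$ while $N=2$.
\end{example}

\begin{thebibliography}{BMRS19}

\bibitem[APRV26]{APRV26}
P.~H. Amorim, I.~V. Picinini, B.~R. Ramos and T.~Verissimo, \emph{On the abelianization of congruence subgroups of $\SL_2$ over $S$-integers}, arXiv:2608.17763 (2026).

\bibitem[BGS21]{BGS21}
F.~Bannuscher, M.~Gruchot and D.~I. Stewart, \emph{On the exponent of geometric unipotent radicals of pseudo-reductive groups}, arXiv:2106.00448 (2021).

\bibitem[BMRS19]{BMRS19}
M.~Bate, B.~Martin, G.~R\"ohrle and D.~I. Stewart, \emph{On unipotent radicals of pseudo-reductive groups}, Michigan Math. J. \textbf{68} (2019), no.~2, 277--299. Statements and numbering are quoted from arXiv:1704.04385.

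\bibitem[Bor91]{Bor91}
A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics, vol.~126, Springer-Verlag, New York, 1991.

\bibitem[CGP15]{CGP15}
B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, second ed., New Mathematical Monographs, vol.~26, Cambridge University Press, Cambridge, 2015.

\bibitem[Jan03]{Jan03}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Mathematical Surveys and Monographs, vol.~107, American Mathematical Society, Providence, RI, 2003.

\end{thebibliography}

\end{document}
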